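\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}
\def\o{\omega}\def\k{\kappa}\def\l{\lambda}\def\s{\sigma}\def\z{\zeta}
\def\fb{{\mathfrak b}}\def\fc{{\mathfrak c}}\def\fh{{\mathfrak h}}
\def\P{{\mathbb P}}\def\B{{\mathbb B}}
\def\I{{\mathcal I}}\def\J{{\mathcal J}}\def\A{{\mathcal A}}
\def\E{{\mathcal E}}\def\F{{\mathcal F}}\def\G{{\mathcal G}}
\def\la{\langle}\def\ra{\rangle}
\def\res{\mathord{\upharpoonright}}
\DeclareMathOperator{\tp}{type}\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\sq}{sq}\DeclareMathOperator{\Col}{Col}
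\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\Fn}{Fn}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf FORCING WITH COPIES OF ORDINALS\\ AND COLLAPSING ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $\P(\a)$ be the set of subsets of an ordinal $\a$ having order type $\a$, ordered by inclusion.
Kurili\'c proved that, if $\fh=\o_1$, its Boolean completion is $\Col(\o_1,\fc)$ for all infinite countable $\a$.
We show that under GCH the completion is $\Col(\theta_\a,2^{|\a|})$ for every infinite ordinal $\a$,
where $\theta_\a\in\{\o,\o_1\}$ is read off from the normal form of $\a$.
In ZFC, if $\a<\aleph_\o$ is uncountable and indecomposable, then $\P(\a)$ collapses $|\a|^+$ and the size of each of its antichains to $\theta_\a$.
For ordinals of size $\o_1$ we find the exact threshold: the isomorphism with $\Col(\theta_\a,2^{\o_1})$ holds in ZFC
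if $\a\geq\o_1^{\o+2}$, and consistently fails for all smaller uncountable $\a$.
\end{abstract}

\section{Introduction}\label{S1}
For an ordinal $\a$ let $\P(\a)=\la\{A\subset\a:\tp A=\a\},\subset\ra$, and let $\B_\a$ be the Boolean completion of its
separative quotient $\sq\P(\a)$. For countable $\a$, Kurili\'c \cite{Kord} factorized this quotient and obtained the following classification.
\begin{te}\rm\label{T0}
(\cite{Kord}) If $\fh=\o_1$, in particular under CH, then $\B_\a\cong\Col(\o_1,\fc)$ for each infinite countable ordinal $\a$.
\end{te}
Among uncountable ordinals the cardinals are best understood; see Balcar and Simon \cite{BS}, Kojman and Shelah \cite{KS}, and Shelah \cite{Sh}.
Arbitrary ordinals were considered by Kurili\'c in \cite{Kunc}. He showed that $\sq\P(\a)$ is either $\s$-closed or collapses $\o_2$ to $\o$,
and identified $\B_{\o^\d}$ for several classes of exponents. For instance, it is $\Col(\o,2^{|\d|})$ for certain $\d$ of uncountable
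cofinality, under assumptions which include $2^{\cf\d}=2^{|\d|}$.

Our purpose is to extend Theorem \ref{T0} to all ordinals. An infinite indecomposable ordinal $\a=\o^\d$ has a unique factorization
$$\a=\b_1\b_2\cdots\b_n,\qquad \b_1\geq\dots\geq\b_n,$$
into ordinals of the form $\o^{\o^\g}$. Put $\theta_\a=\o_1$ if $\cf\b_n=\o$, or if $n>1$, $\b_n$ is a regular cardinal and $\cf\b_{n-1}=\o$.
Otherwise put $\theta_\a=\o$. For an arbitrary infinite $\a$ let $\theta_\a$ be the least of the values $\theta_{\o^\d}$, for the
infinite terms $\o^\d$ of its Cantor normal form.

If $\a$ is indecomposable, a $\P(\a)$-generic filter $G$ is an ultrafilter in $P(\a)^V$. We write ${}^\a\a/G$ for the ultrapower
formed from ground model functions.
\begin{te}\rm\label{TA}
Let $\a$ be an uncountable indecomposable ordinal, and suppose that $\a<\aleph_\o$ or that GCH holds.
Then $\P(\a)$ forces $|{}^\a\a/G|\leq\theta_\a$. In particular, it forces that $(|\a|^+)^V$ and all its ground model antichains have size at most $\theta_\a$.
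\end{te}
\begin{te}\rm\label{TB}
(GCH) $\B_\a\cong\Col(\theta_\a,2^{|\a|})$ for each infinite ordinal $\a$. So $\B_\a\cong\B_{\a'}$ iff $|\a|=|\a'|$ and $\theta_\a=\theta_{\a'}$.
\end{te}
Some hypothesis is needed in Theorem \ref{TB}, because by Baumgartner \cite{Bau} the poset $\P(\o_1)$ need not have an antichain of size $2^{\o_1}$.
For ordinals of size $\o_1$ we determine exactly when it can be dropped.
\begin{te}\rm\label{TC}
(a) (ZFC) If $\o_1^{\o+2}\leq\a<\o_2$, then $\B_\a\cong\Col(\theta_\a,2^{\o_1})$.

(b) It is consistent that this isomorphism fails whenever $\o_1\leq\a<\o_1^{\o+2}$.
\end{te}
We do not know whether GCH can be removed from Theorem \ref{TA} for all $\a\geq\aleph_\o$.

Theorem \ref{TA} is proved by induction on the factors, from $\b_n$ to $\b_1$. The difficulty is that the ideal of sets of type $<\a$
need not be the Fubini product of the ideals of the factors. Section \ref{S3} introduces the property carried through the induction,
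Sections \ref{S4} and \ref{S5} provide the steps, and Section \ref{S6} puts them together. Theorem \ref{TC} is proved in Section \ref{S7}.
Several tools are borrowed. Closed sets are used for singular cardinals in \cite{KS,Sh}. Labelling sets by their position in an unbounded
family goes back to Balcar and Vojt\'a\v{s} \cite{BV}, and Lemma \ref{Lsucc}(b) is modelled on the partitions constructed in \cite{Sh}.

\section{Preliminaries}\label{S2}
Powers are ordinal powers, except those with base $2$ or exponent $\aleph_0$. For $\a=\b_1\cdots\b_n$ as above let
$$\rho_k=\b_1\cdots\b_k,\qquad Z_k=\b_k\cdots\b_n,\qquad \rho_0=Z_{n+1}=1 .$$
Then $\a=\rho_{k-1}Z_k$ consists of $Z_k$ consecutive blocks of type $\rho_{k-1}$, and $\pi_k:\a\to Z_k$ assigns to each point the index of its block.
A subset of an indecomposable ordinal is {\it positive} iff it has full order type.
\begin{fac}\rm\label{Far}
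(a) The non-positive subsets of an indecomposable ordinal form an ideal.

(b) The ordinals $\o^{\o^\g}$ are closed under multiplication and include all infinite cardinals.
So $\d b<\rho_k$ whenever $k\geq1$, $\d<\rho_k$ and $b<\b_k$.

(c) If $b=\o^{\o^\g}$, then $bZ_k=Z_k$ when $k\leq n$ and $b<\b_k$. Otherwise $bZ_k>Z_k$.
\end{fac}
\begin{fac}\rm\label{FK}
(\cite{Kunc}) (a) $\P(\a)$ is isomorphic to the product of the posets $\P(\o^\d)$, taken over the infinite terms of the Cantor normal form of $\a$
with their multiplicities. The same holds for the separative quotients.

(b) If $\theta_\a=\o_1$, then $\sq\P(\a)$ is $\s$-closed. Otherwise $\P(\a)$ collapses $\o_2$ to $\o$.
(For indecomposable $\a$, the condition $\theta_\a=\o_1$ restates Cases (A) and (B) of \cite{Kunc}.)
\end{fac}
For a regular cardinal $\k$ let $\J_\k=[\k]^{<\k}$. If $\k>\o$, the bounding number $\fb_\k\geq\k^+$ is regular, and we fix an unbounded
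sequence $\la f_\z:\z<\fb_\k\ra$ of increasing functions from $\k$ to $\k$ which increases modulo $\J_\k$.
For each $D\in[\k]^\k$ and $g:D\to\k$ we then have
\begin{equation}\label{Eunb}
|\{x\in D:g(x)<f_\z(x)\}|=\k\quad\mbox{for all large enough }\z<\fb_\k .
\end{equation}
The graphs of the functions $f_\z$ are almost disjoint, so part (a) of the next fact applies to $\fb_\k$.
\begin{fac}\rm\label{FS}
(Shelah) (a) If $\k>\o$ is regular, then $\la[\k]^\k,\subset\ra$ collapses the size of each of its antichains to $\o$ (\cite{Sh}).

(b) If $\k$ and $\chi>\k^+$ are regular, then there are $\chi$ subsets of $\chi$ of order type $\k$ such that each club in $\chi$ contains one of them
(club guessing, \cite{ShCA}, Chapter III).
\end{fac}
\begin{fac}\rm\label{FCol}
(See \cite{Kred}, Theorem 3.1) Let $\theta\in\{\o,\o_1\}$ and $\chi=\chi^{\aleph_0}>\o_1$. If a separative $\theta$-closed poset of size at most $\chi$
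forces $|\chi|=\theta$, then its completion is $\Col(\theta,\chi)$.
\end{fac}
\begin{lem}\rm\label{Lint}
Let $1\leq k\leq n$, $\rho=\rho_k$, $Y=Z_{k+1}$ and $q\subset\a$, and let $q_y$ be the part of $q$ in the block $y\in Y$.

(a) $q$ is positive iff there is an increasing sequence $\la J_u:u\in Y\ra$ of disjoint intervals of $Y$ such that
$\sup_{y\in J_u}\tp q_y=\rho$ for all $u$.

(b) If $\cf(\rho)\,Y>Y$, then $q$ is positive iff $\{y:\tp q_y=\rho\}$ is positive in $Y$.
\end{lem}
\dok
Both conditions are clearly sufficient. Let $q$ be positive and cut it into consecutive pieces $q^u$, $u\in Y$, of type $\rho$.
Let $J_u$ be the convex hull of $\pi_{k+1}[q^u]$. The even ordinals $u\in Y$ form a set of type $Y$, and their intervals $J_u$ are disjoint,
since a block cannot contain both $q^{u+1}$ and a later point.

If $W$ is the set of even $u$ with $\tp J_u\geq\b_k$, then $\b_k\tp W\leq Y$, so $\tp W<Y$ by Fact \ref{Far}(c).
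The remaining even $u$ form a set of type $Y$. For each of them the supremum in (a) equals $\rho$, as otherwise Fact \ref{Far}(b) would give $\tp q^u<\rho$.
This proves (a).

If an interval from (a) contains no $y$ with $\tp q_y=\rho$, then its type is at least $\cf\rho$.
Under the assumption of (b) the indices of such intervals again form a set of type $<Y$, and (b) follows.
\kdok

\section{Tame mappings}\label{S3}
In this section $\I$ is a proper ideal on a set $S$, we force with $\la\I^+,\subset\ra$, and $\s:S\to X$ is a mapping.
A set $D\subset X$ is {\it null} iff $\s^{-1}[D]\in\I$. A family of partial functions on $X$ is {\it coherent} iff any two of its members
agree on their common domain outside a null set.

We call $\s$ {\it $(\nu,R)$-tame} iff there are coherent families $\F_s$, $s<\nu$, of partial functions from $X$ to $R$ such that
for each $q\in\I^+$ and $f:X\to R$ there is $g\in\bigcup_s\F_s$ satisfying
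$$g\subset f\quad\mbox{and}\quad q\cap\s^{-1}[\dom g]\in\I^+ .$$
One-element families show that $\s$ is always $(|{}^XR|,R)$-tame.
\begin{lem}\rm\label{Lid}
The identity on $S$ is $(\nu,R)$-tame iff $\I^+$ forces $|{}^SR/G|\leq|\nu|$.
\end{lem}
\dok
The members of $\F_s$ whose domains belong to $G$ determine at most one element of ${}^SR/G$, and by density each element arises in this way.
Conversely, if the names $\dot x_s$, $s<\nu$, are forced to enumerate ${}^SR/G$, take
$\F_s=\{f\res r: r\in\I^+,\ r\Vdash\dot x_s=[f]\}$.
\kdok
Let $\tau:S\to W$ and let $\J$ be an ideal on $W$. We say that $\J$ is {\it active over} $\s$ (by $\tau$) iff for each $q\in\I^+$ there are
$X_q\subset X$ and sets $T_x\in\J^+$, $x\in X_q$, such that
$$\{a\in q:\s(a)\in X_q\ \land\ \tau(a)\in T'_{\s(a)}\}\in\I^+$$
for every choice of $\J$-positive sets $T'_x\subset T_x$. Taking $T'_x=T_x\setminus E_x$ we see that then
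\begin{equation}\label{Enull}
\mbox{each $E\subset X\times W$ with all sections $E_x$ in $\J$ is null for $(\s,\tau)$.}
\end{equation}
\begin{lem}\rm\label{Lfub}
Let $\J$ be active over $\s$. If $\s$ is $(\nu,\nu_0)$-tame and the identity on $W$ is $(\nu_0,R)$-tame for $\J$, then $(\s,\tau)$ is $(\nu,R)$-tame.
\end{lem}
\dok
Let $\F_s$, $s<\nu$, and $\G_i$, $i<\nu_0$, be the witnesses. Let $\F'_s$ consist of the partial functions $g$ on $X\times W$ such that,
for some $h\in\F_s$, the section $g(x,\cdot)$ belongs to $\G_{h(x)}$ when $x\in\dom h$ and is empty otherwise. By (\ref{Enull}), $\F'_s$ is coherent.

Given $q$ and $f$, choose for $x\in X_q$ an index $i(x)$ and $g_x\in\G_{i(x)}$ such that $g_x\subset f(x,\cdot)$ and $T'_x=T_x\cap\dom g_x\in\J^+$.
For other $x$ do the same with $W$ in place of $T_x$. The sets $T'_x$ define a positive $q'\subset q$. There is $h\in\bigcup_s\F_s$ such that $h\subset i$ and
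$q'\cap\s^{-1}[\dom h]\in\I^+$. The function with sections $g_x$, $x\in\dom h$, is as required.
\kdok
The next lemma is a standard consequence of $\s$-closure.
\begin{lem}\rm\label{Lnew}
If a $\s$-closed extension $V[G]$ contains a new function from $\o_1$ to $\max\{\fc,\o_m\}$, for some $m<\o$, then $|\fc^V|=\o_1$ in $V[G]$.
\end{lem}
\dok
Let $\chi$ be the least cardinal of $V$ for which there is a new $F:\o_1\to\chi$. If $\chi>\fc$, then $\chi$ is a successor, so $F$ is unbounded and
$\chi$ acquires a club of type $\o_1$. In $V$ there are $\chi$ disjoint stationary subsets of $\chi$ consisting of points of cofinality $\o$.
They remain stationary, so this club meets all of them and $|\chi|=\o_1$.

Let $\chi\leq\fc$. For infinite $\xi<\o_1$, the power ${}^\xi\fc$ of the discrete space $\fc$ contains only $\fc$ Cantor sets.
So Bernstein's construction gives, in $V$, a map $B_\xi:{}^\xi\fc\to\fc$ which is onto on each of them.
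Let $q$ force that $\dot F$ is new, let $M$ be a countable elementary submodel containing the poset, $q$ and $\dot F$, and let $\xi_j\nearrow\xi=M\cap\o_1$.
Below $q$ choose a binary tree of conditions $q_t\in M$ such that $q_t$ decides $\dot F\res\xi_{|t|}$, and its two successors decide
some value of $\dot F\res\xi$ differently. Lower bounds of the branches give a Cantor set of values for $\dot F\res\xi$.
By density, $\xi\mapsto B_\xi(F\res\xi)$ is onto $\fc^V$.
\kdok
\begin{lem}\rm\label{Lctb}
If $X$ is countable, $\k>\o$ is regular and $\J_\k$ is active over $\s$, then $\I^+$ adds a new function from $\o_1$ to $\fc$.
\end{lem}
\dok
By Fact \ref{FS}(a) there are $[\k]^\k$-names $\eta_l$, $l<\o$, forced to enumerate $\o_1^V$. For $\xi<\o_1$ and $h:X\to\o$, call $E\subset X\times\k$
a $(\xi,h)$-set iff each non-empty section $E_x$ has size $\k$ and forces $\eta_{h(x)}=\xi$. By activity and density, for each $\xi$ there is
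$h=F(\xi)\in V$ such that $G$ contains the preimage of a $(\xi,h)$-set.

Suppose that $q$ forces $F(\xi)=h_\xi$ for all $\xi$, and take the sets $T_x$ for $q$. For each $\xi$ some $T_x$ forces $\eta_{h_\xi(x)}=\xi$.
Otherwise we could choose all $T'_x$ to force the negation, and by (\ref{Enull}) the resulting extension of $q$ would be incompatible with the preimages
of all $(\xi,h_\xi)$-sets. But a pair $(x,l)\in X\times\o$ can serve at most one $\xi$. A contradiction.
\kdok
The ideal $\J_\l\otimes\J_\k$ consists of the subsets of $\l\times\k$ having fewer than $\l$ sections of size $\k$.
\begin{prop}\rm\label{Pbas}
Let $\k>\o$ be regular, and let $\k<\aleph_\o$ or GCH hold.

(a) The identity on $\k$ is $(\o,\k)$-tame for $\J_\k$.

(b) If $\l<\k$ is regular, the identity on $\l\times\k$ is $(\o_1,\k)$-tame for $\J_\l\otimes\J_\k$.
\end{prop}
\dok
(a) The cardinal $\fb_\k$ becomes countable, so under GCH Lemma \ref{Lid} applies at once. Otherwise let $\k=\k_0^+$ and fix surjections
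$\varphi_\g:\k_0\to\g$, for $0<\g<\k$. Given $q\in[\k]^\k$ and $f:\k\to\k$, by (\ref{Eunb}) there are $\z<\fb_\k$ and $v<\k_0$ such that
$f(x)=\varphi_{f_\z(x)}(v)$ for $\k$ many $x\in q$. So $\fb_\k$ functions represent the whole ultrapower.

(b) The ideal $\J_\k$ is active over the first projection. If $\l>\o$, this projection is $(\o,\o)$-tame by (a), and Lemma \ref{Lfub} applies.
If $\l=\o$, the projection is $(\fc,\o)$-tame, so the identity is $(\fc,\k)$-tame. In this case the quotient algebra is a reduced power modulo
the Fr\'echet filter, hence $\s$-closed. By Lemmas \ref{Lnew} and \ref{Lctb} it collapses $\fc$ to $\o_1$, and we use Lemma \ref{Lid}.
\kdok

\section{Factors which are not regular cardinals}\label{S4}
From now on tameness refers to the ideal of non-positive subsets of $\a=\b_1\cdots\b_n$.
In this section $\b=\b_k$ is uncountable and is not a regular cardinal. We write
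$$\rho=\rho_{k-1},\quad Y=Z_{k+1},\quad Z=Z_k=\b Y,\quad \pi=\pi_k,\quad \mu=|\b|=|Z|,\quad \l=\cf\b<\b .$$
Cut $\b$ into $\l$ consecutive bounded intervals. Doing this in each of the $Y$ blocks divides $Z$ into intervals, called {\it cells}, which are indexed by $Y\times\l$.
Let $\s_k:\a\to Y\times\l$ send $a$ to the cell containing $\pi(a)$. The section is devoted to the following induction step, proved at its end.
\begin{te}\rm\label{Tstep}
Let $\mu<\aleph_\o$ or $2^\mu=\mu^+$. If $\s_k$ is $(\nu,\l)$-tame and $\nu$ is infinite, then $\pi_k$ is $(\chi,\mu)$-tame for some $\chi$
such that $\P(\a)$ forces $|\chi|\leq|\nu|$.
\end{te}
A subset of $Z$ is null for $\pi$ iff it is not positive. For $q\subset\a$ and $A\subset Z$ let $q\res A=q\cap\pi^{-1}[A]$.
Fix a bijection $e:Z\to\mu$ and an increasing sequence $\la b_j:j<\l\ra$ of indecomposable ordinals cofinal in $\b$.
We take $b_0\geq\mu^2$ if $\b>\mu$, and we take infinite successor cardinals if $\b=\mu$.

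A function $w$ from cells to $\b$ is {\it large} iff there is an increasing sequence $\la J_u:u\in Y\ra$ of disjoint intervals of $Y$ such that $w$ is
unbounded in $\b$ on each $J_u\times\l$. Let $w_q(c)$ be the greatest $w$ with $\rho w\leq\tp(q\res c)$.
\begin{lem}\rm\label{Lcell}
(a) $q\subset\a$ is positive iff $w_q$ is large, and $A\subset Z$ is positive iff $c\mapsto\tp(A\cap c)$ is large.

(b) If $w$ is large and $\forall b<\b\ \exists b'<\b\ \forall c\ (w(c)\geq b'\Rightarrow w'(c)\geq b)$, then $w'$ is large.

(c) If $\{d_j:j<\l\}$ is cofinal in $\b$, then each positive $q$ has a positive subset $q'$ such that each non-empty $q'\res c$ has type $\rho d_j$ for some $j$.
\end{lem}
\dok
If $w_q<b$ on the cells of a block, then $q$ has type at most $\rho b\l<\rho\b$ in that block. So (a) is Lemma \ref{Lint}(a), applied to $\a$ and to $Z$.
Part (b) is evident. For (c), choose in each $J_u\times\l$ distinct cells $c_j$, $j<\l$, with $w_q(c_j)\geq d_j$, and keep a subset of type $\rho d_j$ of $q\res c_j$.
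\kdok
A set $p\subset Z$ will be called {\it closed} iff $p\cap c$ is closed in $c$ for each cell $c$. Such a $p$ divides each cell into {\it $p$-gaps}:
a gap begins at a point of $p$ or at the first point of the cell, and runs up to, but not including, the next point of $p$ (or to the end of the cell).
A {\it $p$-selector} is a subset of $Z$ meeting each $p$-gap at most once.
The next lemma lets the generic filter recognize $p$ from any $p$-selector, which leaves the choice of points in the gaps free for coding.
\begin{lem}\rm\label{Lsel}
Let $p$ and $p'$ be closed and $p\cap p'$ null. Then the intersection of a $p$-selector and a $p'$-selector is null.
\end{lem}
\dok
Let $T$ be this intersection. Each accumulation point of $T\cap c$ in $c$ belongs to $p\cap p'$. So $\tp(T\cap c)\leq\o(\tp(p\cap p'\cap c)+1)$,
and Lemma \ref{Lcell} applies.
\kdok
\begin{lem}\rm\label{Lgap}
Let $\s_k$ be $(\nu,\l)$-tame. There are families $\A_s$, $s<\nu$, each consisting of closed sets with pairwise null intersections, with the following property.
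For each positive $q$ there are $p\in\bigcup_s\A_s$, a function $h$ from cells to $\l$, and a set $\Gamma$ of $p$-gaps of order type $Z$ such that
$$\tp(q\res J)\geq\rho b_{h(c)}\quad\mbox{and}\quad\tp(p\cap c)\leq b_{h(c)}+1,\quad\mbox{whenever }J\in\Gamma\mbox{ and }J\subset c .$$
\end{lem}
\dok
Let $\F_s$, $s<\nu$, witness tameness. Say that $p$ is bounded by $g\in\F_s$ iff $p$ meets only cells $c\in\dom g$, and $\tp(p\cap c)\leq b_{g(c)}+1$ for these.
Let $\A_s$ be a maximal family with pairwise null intersections among the positive closed sets bounded by members of $\F_s$.

By Lemma \ref{Lcell}(c) we may assume that each non-empty $q\res c$ has type $\rho b_{h(c)}^4$, for some function $h$.
By tameness we may discard cells so that $q$ lies over $\dom g$, where $g\in\F_s$ and $g\subset h$.
For a remaining cell $c$ put $b=b_{h(c)}$ and cut $q\res c$ into $b$ consecutive pieces of type $\rho b^3$.
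Let $C\cap c$ be the closure in $c$ of the set of suprema of their projections. Its type is $b$ or $b+1$, and
\begin{equation}\label{EC}
\tp(q\res[z,z'))\geq\rho b^3\quad\mbox{for all $z<z'$ in $C\cap c$.}
\end{equation}
The set $C$ is closed, positive and bounded by $g$. So $C\cap p$ is positive for some $p\in\A_s$, bounded by some $g'\in\F_s$.
By coherence, $C\cap p$ stays positive if we keep only the cells where $g'(c)=g(c)$.

If $z<z'$ are consecutive points of $C\cap p$ in such a cell, then $[z,z')$ is the union of a sequence of $p$-gaps of length at most $b+1$.
Since $\rho b(b+1)<\rho b^3$, one of these gaps $J$ satisfies $\tp(q\res J)\geq\rho b$. Put one such gap in $\Gamma$ for each pair $z,z'$.
By Lemma \ref{Lcell}, the left ends of the chosen gaps form a positive set.
\kdok
\begin{lem}\rm\label{Lheavy}
Let $m\in\{1,\mu\}$ and $m<\b$, so that $mZ=Z$. Let $J_{u,t}$, for $u\in Z$ and $t<m$, be disjoint intervals, increasing lexicographically and each contained in a cell.
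Suppose that $\tp(q\res J_{u,t})\geq\rho d_{u,t}$, where $d_{u,t}$ is infinite and indecomposable.
Then there are sets $H_{u,t}\subset J_{u,t}$ of type at least $d_{u,t}$ such that $q\res\{z_u:u\in Z\}$ is positive
whenever $z_u\in H_u:=\bigcup_tH_{u,t}$ for all $u$.
\end{lem}
\dok
If $k=1$, take $H_{u,t}=q\cap J_{u,t}$. Let $k>1$, and for $\d<\rho$ let $H^\d_{u,t}=\{z\in J_{u,t}:\tp(q\res\{z\})\geq\d\}$.
Since $\tp J_{u,t}<\b\leq\b_{k-1}$, the part of $q$ over the rest of $J_{u,t}$ has type $<\rho$.
So $q\res H^\d_{u,t}$ has type at least $\rho d_{u,t}$, and hence $\tp H^\d_{u,t}\geq d_{u,t}$.

If $\cf\rho>\mu$, use one $\d$ so large that $\tp(q\res\{z\})\geq\d$ implies $\tp(q\res\{z\})=\rho$.
Otherwise $\l'=\cf\rho$ is a regular cardinal $\leq\b$, so $\l'<\b$ and $Z=\l'Z$. Let $\la\d_j:j<\l'\ra$ be cofinal in $\rho$, and use $\d_j$ when $u=\l'u'+j$.
Then each $u'\in Z$ contributes a set of type at least $\rho$.
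\kdok
\begin{lem}\rm\label{Lgch}
If $2^\mu=\mu^+$ and $\s_k$ is $(\nu,\l)$-tame, then $\P(\a)$ forces $|(\mu^+)^V|\leq|\nu|$.
\end{lem}
\dok
Fix a closed $p$. A {\it task} is a sequence $\la H_u,\iota_u:u\in Z\ra$ such that the sets $H_u$ lie in distinct $p$-gaps, increasing with $u$,
the ordinals $\iota_u$ satisfy $\iota_u<|H_u|$, and $\{u:\iota_u\leq\iota\}$ is null for each $\iota<\mu$.
List in type $\mu^+$ all pairs consisting of a task and a label $\xi<\mu^+$. By recursion we assign a $p$-selector to each pair.
At a given stage, enumerate the earlier selectors as $T_\iota$, $\iota<\mu$, and choose $z_u\in H_u\setminus\bigcup_{\iota<\iota_u}T_\iota$.
The selector $\{z_u:u\in Z\}$ has null intersection with each $T_\iota$. Give it the label $\xi$.

Take the families $\A_s$ of Lemma \ref{Lgap}. By Lemma \ref{Lsel}, for each $s$ the generic filter contains the preimage of at most one of the selectors
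constructed for members of $\A_s$. It remains to see that each label occurs.

Given $q$, take $p$, $h$ and $\Gamma$ from Lemma \ref{Lgap}, and the sets $H_u$ from Lemma \ref{Lheavy} with $m=1$.
If $\b>\mu$, let $\iota_u=e(u)$. If $\b=\mu$, let $\iota_u$ be the cardinal predecessor of $b_{h(c)}$, where $H_u\subset c$.
In the latter case the gaps with $\iota_u\leq\iota$ lie in cells where $p$ has type at most $|\iota|^++1$, so by Lemma \ref{Lcell} their indices form a null set.
In both cases we obtain a task. Thus for each $\xi$ there is a selector $T$ with label $\xi$ such that $q\res T$ is positive.
\kdok
Now let $\mu<\aleph_\o$. Then $\b>\mu$ and $\mu=\k^+$ for a regular $\k$. A $p$-gap $J$ is {\it $q$-thick} iff $\tp(q\res J)\geq\rho\mu$.
We say that $q$ is {\it thick over} $p$ iff the set of $q$-thick $p$-gaps has order type $Z$.
\begin{lem}\rm\label{Lsucc}
Let $\mu<\aleph_\o$ and let $p$ be closed.

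(a) Some $p$-selectors can be labelled by ordinals $<\fb_\mu$ so that selectors with different labels have null intersection and,
for each $q$ thick over $p$, every label is carried by a selector $T$ with $q\res T$ positive.

(b) There are functions $g_{p,i}:Z\to\mu$, $i<\fb_\mu$, such that for each $q$ thick over $p$ and each $f:Z\to\mu$ there are $i$ and a $p$-selector $T$
with $q\res T$ positive and $f=g_{p,i}$ on $T$.
\end{lem}
\dok
For $z\in Z$ let $\hat z$ be the value of $e$ at the left end of the gap containing $z$. Call $H\subset Z$ {\it wide} iff $\mu$ many gaps meet $H$ in $\mu$ points.
If a wide set is split into $\k$ parts, then one part is wide. If $q$ is thick over $p$, then Lemma \ref{Lheavy} with $m=\mu$ gives wide sets $H_u$, $u\in Z$,
such that every choice of points $z_u\in H_u$ is a $p$-selector $T$ with $q\res T$ positive.

We use the functions $f_\z$ for $\mu$. By (\ref{Eunb}) and since $\fb_\mu>\mu$, for any wide sets $H_u$, $u\in Z$, there is a club $E\subset\fb_\mu$ such that,
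for all $u$ and all $\z<\z'\in E$,
\begin{equation}\label{Ering}
\{\hat z: z\in H_u\ \land\ f_\z(\hat z)<e(z)\leq f_{\z'}(\hat z)\}\mbox{ is unbounded in }\mu .
\end{equation}

(a) Say that a selector $T$ of size $\mu$ has {\it height} $\d$ iff $e(z)\leq f_\d(\hat z)$ for all $z\in T$ and, for each $\z<\d$, we have
$e(z)>f_\z(\hat z)$ for all but fewer than $\mu$ points $z\in T$. Selectors of different heights meet in a set of size $<\mu$, which is null.
Split $\{\d<\fb_\mu:\cf\d=\mu\}$ into $\fb_\mu$ stationary sets, and label a selector by the index of the set containing its height.

It suffices to realize each $\d\in E$ of cofinality $\mu$ as a height. Let $\la\d_\iota:\iota<\mu\ra$ increase to $\d$.
By (\ref{Ering}) we can choose $z=z_u\in H_u$ such that $\hat z>e(u)$ and
$$f_{\d_\iota}(\hat z)\leq f_{\d_{e(u)}}(\hat z)<e(z)\leq f_\d(\hat z)\quad\mbox{for all }\iota\leq e(u).$$
Then $\{z_u:u\in Z\}$ has height $\d$.

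(b) Fix surjections $\varphi_\g:\k\to\g$, for $0<\g<\mu$. Let $\z<\fb_\mu$ and let $D=\{\d_v:v<\k\}$, enumerated increasingly, be one of the sets given by
Fact \ref{FS}(b) for $\chi=\fb_\mu$. Put
$$g_{\z,D}(z)=\varphi_{f_\z(e(z))}(v),\quad\mbox{where $v$ is least with }e(z)\leq f_{\d_{v+1}}(\hat z),$$
and let the value be $0$ if this is undefined. These are our $\fb_\mu$ functions.

Let $q$ and $f$ be given. By (\ref{Eunb}), applied to each of the $\mu$ sets $H_{u,t}$, there is one $\z$ such that all the sets $\{z\in H_u:f(z)<f_\z(e(z))\}$ are wide.
So we can shrink each $H_u$ to a wide set on which $f(z)=\varphi_{f_\z(e(z))}(v_u)$, for a fixed $v_u<\k$. Take the club $E$ for these smaller sets, and take $D\subset E$.
For $v=v_u$, by (\ref{Ering}) there is $z=z_u\in H_u$ such that
$$f_{\d_{v'}}(\hat z)\leq f_{\d_v}(\hat z)<e(z)\leq f_{\d_{v+1}}(\hat z)\quad\mbox{for all }v'\leq v .$$
Then $g_{\z,D}(z_u)=f(z_u)$ for all $u$.
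\kdok
\noindent
{\bf Proof of Theorem \ref{Tstep}.}
If $2^\mu=\mu^+$, take $\chi=2^\mu$ and apply Lemma \ref{Lgch}. Let $\mu<\aleph_\o$. By Lemma \ref{Lgap}, each positive $q$ is thick over a member of some $\A_s$.
By Lemmas \ref{Lsel} and \ref{Lsucc}(a), the generic filter selects at most one label for each $s<\nu$, and each label is selected.
So $|\fb_\mu|\leq|\nu|$ is forced. The families
$$\{g_{p,i}\res T: p\in\A_s,\ T\mbox{ is a $p$-selector}\},\qquad s<\nu,\ i<\fb_\mu,$$
are coherent by Lemma \ref{Lsel}, and by Lemma \ref{Lsucc}(b) they witness the tameness of $\pi$.
\kdok

\section{Regular coordinates and the collapse of the continuum}\label{S5}
Here we locate the active ideals in $\a=\b_1\cdots\b_n$ and prove the following statement, which replaces the assumption $\fh=\o_1$.
\begin{te}\rm\label{Tc}
If $\o_1\leq\a<\aleph_\o$ is indecomposable and $\theta_\a=\o_1$, then $\P(\a)$ collapses $\fc$ to $\o_1$.
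\end{te}
\begin{lem}\rm\label{Lact}
In each of the following cases the ideal $\J$ is active over $\pi_{k+1}$, by a coordinate mapping $\tau$ for which $(\pi_{k+1},\tau)$ is, up to the order of coordinates, the mapping indicated.

(a) $\b_k=\k$ is regular, and $k=1$ or $\cf\b_{k-1}\geq\k$. Here $\J=\J_\k$, with the mapping $\pi_k$.

(b) $\b_k=\k$ is regular, $k>1$ and $\l=\cf\b_{k-1}<\k$. Here $\J=\J_\l\otimes\J_\k$, with the mapping $\s_{k-1}$.

(c) $\b_k$ is uncountable and not regular, $\l=\cf\b_k$ and $\l Z_{k+1}>Z_{k+1}$. Here $\J=\J_\l$, with the mapping $\s_k$.
\end{lem}
\dok
Lemma \ref{Lint}(b) applies in all three cases. So, for a set $A\subset\rho_k$ of type $\rho_k$, it is enough to find $T\in\J^+$ such that the part of $A$ over
each $\J$-positive $T'\subset T$ still has type $\rho_k$.

(a) Let $T$ be the set of $x<\k$ such that $A$ has type $\rho_{k-1}$ in the block $x$. For $k>1$ it has size $\k$ by Lemma \ref{Lint}(b), applied to $\rho_{k-1}\k$.

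(c) Let $\la\d_j:j<\l\ra$ increase to $\rho_k$. Let $T$ consist of distinct $i_j$, $j<\l$, such that $A$ has type at least $\d_j$ over the cell $i_j$.

(b) Let $\la\d_j:j<\l\ra$ increase to $\rho_{k-1}$. For each $j$ there are $\k$ many $x$ such that $A$ has type at least $\d_j$ over some cell $(x,i)$,
since otherwise a final segment of $A$ would have type at most $\d_j\l\k<\rho_{k-1}$. As $\l<\k$, one index $i_j$ serves all $x$ in a set $T_j\in[\k]^\k$.
Cells with bounded $i$ have bounded type, so the $i_j$ can be taken distinct. Let $T=\bigcup_j\{i_j\}\times T_j$.
If $T'\subset T$ is positive and $x_0<\k$, then for some $x_1<\k$ the part of $A$ over $T'\cap(\l\times[x_0,x_1))$ has type at least $\sup_j\d_j=\rho_{k-1}$.
So the part over $T'$ has type $\rho_{k-1}\k$.
\kdok
\noindent
{\bf Proof of Theorem \ref{Tc}.}
Let $\b=\b_k$ be the last uncountable factor, so that $Y=Z_{k+1}$ is countable. If $\cf\b>\o$, then one of the cases of Lemma \ref{Lact} holds.
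In case (b) it follows that $\J_\l$ is active over $\pi_{k+1}$, and that $\J_\k$ is active over the coordinates in $Y\times\l$; we use the former if $\l>\o$ and the latter if $\l=\o$.
So Lemmas \ref{Lctb} and \ref{Lnew} apply in each case.

Now let $\cf\b=\o$ and use the notation of Section \ref{S4}. There are countably many cells, and $\b=\mu^\g$ for a limit ordinal $\g$.
Let $\eta_l$, $l<\o$, be $[\mu]^\mu$-names forced to enumerate $\o_1^V$, and for $\xi<\o_1$ let
$$\E_\xi=\{X\in[\mu]^\mu:\exists l\ \ X\Vdash\eta_l=\xi\}.$$
Each $\E_\xi$ is dense and closed downwards under almost inclusion, and no set belongs to uncountably many $\E_\xi$.
For each $z\leq Z$ of cofinality $\mu$, cut $z$ into consecutive bounded intervals $K^z_t$, $t<\mu$.
Call $p\subset Z$ {\it $\xi$-marked} iff for each such $z$ the set $X_z(p)=\{t:p\cap K^z_t\mbox{ is infinite}\}$ is bounded or belongs to $\E_\xi$.
\begin{cla}\rm\label{Cmark}
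Each positive closed set contains a positive closed $\xi$-marked set.
\end{cla}
\dok
We show by induction on $\e$ that each $A\subset Z$ of type $\mu^{2\e}$ has a subset $M$ of type at least $\mu^\e$ whose topological closure is $\xi$-marked.
For $\e=0$ this is trivial. If $\e$ is a limit of cofinality $<\mu$, let $\e_j\nearrow\e$, $j<\cf\e$, and cut $A$ into consecutive pieces of types $\mu^{2\e_j}$.
The union of the sets obtained in these pieces has no new accumulation points of cofinality $\mu$, so it works.

In the other cases $z=\sup A$ has cofinality $\mu$. For $j<\mu$ let $\e_j=\e-1$ if $\e$ is a successor, and let $\e_j\nearrow\e$ otherwise.
Since $\mu^{2\e_j}\mu<\mu^{2\e}$, there is an increasing sequence $\la t_j:j<\mu\ra$ such that $\tp(A\cap K^z_{t_j})\geq\mu^{2\e_j}$.
Choose $X\in\E_\xi$ inside $\{t_j:j<\mu\}$, and let $M$ be the union of the sets obtained in $A\cap K^z_{t_j}$, for $t_j\in X$.
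Its closure has at most one point in each $K^z_t$ with $t\notin X$. Each $z'<z$ of cofinality $\mu$ has a final segment inside a single $K^z_t$,
where the induction hypothesis applies.

Now apply this in each cell of the given set, with the greatest possible $\e$ from a fixed $\o$-sequence increasing to $\g$, and take closures in the cells.
The result is positive by Lemma \ref{Lcell}. It is $\xi$-marked because each $z$ of cofinality $\mu$ has a final segment inside one cell.
\kdok
Let $\A_\xi$ be a maximal family of positive closed $\xi$-marked sets with pairwise null intersections.
By Lemma \ref{Lnew}, it is enough to refute the assumption that some $q$ forces that there are no new functions from $\o_1$ to $\mu^{\aleph_0}=\max\{\fc,\mu\}$.

Extending $q$, we may assume that it decides, for all $\xi$, whether $G$ contains the preimage of a $p$-selector with label $0$ for some $p\in\A_\xi$.
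By Lemmas \ref{Lsel} and \ref{Lsucc}(a), $q$ is then not thick over any member of any $\A_\xi$.
Call a sequence of intervals $I_c\subset c$, one for each cell and possibly empty, {\it $\xi$-good} iff for some $p\in\A_\xi$ no $I_c$ meets a $q$-thick $p$-gap.
\begin{cla}\rm\label{Cgood}
For each $\xi$ and each positive $r\subset q$ there is a $\xi$-good sequence such that $r\res\bigcup_cI_c$ is positive.
\end{cla}
\dok
As in the proof of Lemma \ref{Lgap}, there is a positive closed $C$ such that $r$ has type at least $\rho$ between any two points of $C$ in the same cell.
By Claim \ref{Cmark}, $C\cap p$ is positive for some $p\in\A_\xi$. The set $N$ of left ends of the $q$-thick $p$-gaps is null.
Removing these gaps from a cell $c$ leaves a sequence of intervals of length at most $\tp(N\cap c)+1$.
Choose $I_c$ among them so that $\tp(C\cap p\cap I_c)\geq b_j$ for the greatest possible $j<\o$, and let $I_c=\emptyset$ if there is no such $j$.

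If both $N\cap c$ and $C\cap p\cap I_c$ have type $<b_j$, then $\tp(C\cap p\cap c)\leq(b_j+1)b_j$.
By Lemma \ref{Lcell}, the set $N\cup(C\cap p\cap\bigcup_cI_c)$ is positive. Hence so is $C\cap p\cap\bigcup_cI_c$, and so is $r\res\bigcup_cI_c$.
\kdok
Thus $q$ forces that for each $\xi$ some $\xi$-good sequence satisfies $\pi^{-1}[\bigcup_cI_c]\in G$. There are only $\mu^{\aleph_0}$ sequences of intervals.
So by our assumption there are a positive $r\subset q$ and $\xi$-good sequences $\la I^\xi_c\ra$, witnessed by $p_\xi\in\A_\xi$, such that
$r$ forces $\pi^{-1}[\bigcup_cI^\xi_c]\in G$ for all $\xi<\o_1$.

By Lemma \ref{Lcell}(c) we may assume that each non-empty $r\res c$ has type $\rho b_j\mu$ for some $j$. Then $z_c=\sup\pi[r\res c]$ has cofinality $\mu$.
Since $b_j\geq\mu^2$, the set
$$X_c=\{t<\mu:\tp(r\res(c\cap K^{z_c}_t))\geq\rho\mu\}$$
is unbounded. Fix $\xi$. For some $c$, a non-empty final segment of $r\res c$ lies over $I^\xi_c$, since otherwise the final segments missing these intervals
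would form a positive subset of $r$. So $K^{z_c}_t\subset I^\xi_c$ for all large $t$. For such $t\in X_c$ the interval $K^{z_c}_t$ meets no $q$-thick $p_\xi$-gap,
and therefore it meets infinitely many $p_\xi$-gaps. Thus $X_c$ is almost contained in $X_{z_c}(p_\xi)$, which gives $X_c\in\E_\xi$.
As there are countably many cells, some $X_c$ belongs to uncountably many $\E_\xi$. A contradiction.
\kdok

\section{Forcing with $\P(\a)$}\label{S6}
\noindent
{\bf Proof of Theorem \ref{TA}.}
Call a cardinal {\it small} iff it is forced to have size at most $\theta_\a$, and call $\s:\a\to X$ {\it tame} iff it is $(\nu,\max\{|X|,\o_1\})$-tame for some small $\nu$.
By Fact \ref{FK}(b), $\o_1$ is small, so the constant mapping $\pi_{n+1}$ is tame.
If one of the mappings $\pi_k$ or $\s_k$, $k\leq n$, has countable range, then $\cf\b_n=\o$. In that case $\fc$ is small, by CH or by Theorem \ref{Tc},
and the mapping is tame. So below we consider only mappings with uncountable range.

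Call $k$ {\it exceptional} iff it is as in Lemma \ref{Lact}(b). If $\b_k$ is regular, then $k+1$ is not exceptional.
We prove by downward induction that $\pi_k$ is tame for each non-exceptional $k$.

If $\b_k$ is regular, this follows from the tameness of $\pi_{k+1}$ by Lemma \ref{Lact}(a), Proposition \ref{Pbas}(a) and Lemma \ref{Lfub}.
If $\b_k$ is not regular, then by Theorem \ref{Tstep} it suffices to show that $\s_k$ is tame. Let $\l=\cf\b_k$ and $Y=Z_{k+1}$.

{\it Case 1: $k+1$ is exceptional.} Then $\pi_{k+2}$ is tame, and we use Lemma \ref{Lact}(b), Proposition \ref{Pbas}(b) and Lemma \ref{Lfub}.

{\it Case 2: $k+1$ is not exceptional and $\l Y>Y$.} Then $\pi_{k+1}$ is tame and $|Y|\leq\l$. We use Lemma \ref{Lact}(c), Proposition \ref{Pbas}(a) and Lemma \ref{Lfub}.

{\it Case 3: $k+1$ is not exceptional and $\l Y=Y$.} Let $q$ be positive and let $f$ be a function on $Y\times\l$.
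Index the intervals witnessing that $w_q$ is large as $J_{\l u+j}$, for $u\in Y$ and $j<\l$, and choose over $J_{\l u+j}$ one cell with $w_q\geq b_j$.
The chosen cells have the form $(y,i(y))$, with distinct $y$, and the part $q'$ of $q$ over them is positive.
Apply the tameness of $\pi_{k+1}$ to $q'$ and the function $y\mapsto(i(y),f(y,i(y)))$, extended arbitrarily to $Y$.
A partial function $y\mapsto(i,v)$ on $Y$ can be read as the partial function $(y,i)\mapsto v$ on $Y\times\l$, and this translation preserves coherence.
So $\s_k$ is tame.

Since $1$ is not exceptional and $\pi_1$ is the identity, Lemma \ref{Lid} gives $|{}^\a\a/G|\leq\theta_\a$.

Call functions on $\a$ {\it almost different} iff any two of them agree only on a non-positive set. They represent distinct elements of the ultrapower.
The increasing enumerations of the members of an antichain of $\P(\a)$ are almost different. Also, for $\mu=|\a|$ the usual diagonalization gives $\mu^+$ functions
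from $\a$ to $\mu$, any two of which agree on fewer than $\mu$ points. This proves the second assertion.
\kdok
\begin{cor}\rm\label{Ccol}
Let $\a$ be uncountable, let $\mu=|\a|$, and let $\a_0$ be the leading indecomposable term of $\a$. Suppose that $\a<\aleph_\o$ or that GCH holds.

(a) If there are $2^\mu$ almost different functions from $\a_0$ to $\mu$, then $\B_\a\cong\Col(\theta_\a,2^\mu)$. This is so if $2^\mu=\mu^+$ or $2^{<\mu}=\mu$.

(b) If $\a$ is indecomposable, then $\B_\a\cong\Col(\theta_\a,2^\mu)$ iff $\P(\a)$ has an antichain of size $2^\mu$.
\end{cor}
\dok
(a) By Theorem \ref{TA}, $\P(\a_0)$ collapses $2^\mu$ to $\theta_{\a_0}$. By Fact \ref{FK}, $\sq\P(\a)$ is $\theta_\a$-closed and collapses $2^\mu$ to $\theta_\a$,
so Fact \ref{FCol} applies. The case $2^\mu=\mu^+$ was covered above. If $2^{<\mu}=\mu$, use the functions $a\mapsto X\cap e(a)$, for $X\subset\mu$, where $e:\a_0\to\mu$ is a bijection.

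(b) An antichain gives almost different functions, and $\Col(\theta_\a,2^\mu)$ has an antichain of size $2^\mu$.
\kdok
\noindent
{\bf Proof of Theorem \ref{TB}.}
Use Theorem \ref{T0} for countable $\a$ and Corollary \ref{Ccol}(a) for uncountable $\a$. The algebra $\Col(\theta_\a,|\a|^+)$ has density $|\a|^+$,
and it preserves $\o_1$ iff $\theta_\a=\o_1$. So it determines both invariants.
\kdok
\begin{ex}\rm
Under GCH, the algebras $\B_\a$ for the ordinals $\o_2\o_1$, $\o_\o\o_1$ and $\o_\o\o_1^2$ are
$\Col(\o,\aleph_3)$, $\Col(\o_1,\aleph_{\o+1})$ and $\Col(\o,\aleph_{\o+1})$, respectively.
\end{ex}

\section{Ordinals of size $\o_1$}\label{S7}
It remains to prove Theorem \ref{TC}. We use the theorem of Milner and Rado \cite{MR}: each ordinal below $\o_2$ can be partitioned into sets $X_m$, $m<\o$,
with $\tp X_m\leq\o_1^m$.
\begin{lem}\rm\label{Lreg}
For each $\g<\o_2$ there is $F:\g\to[\o_1]^{<\o}$ such that $\tp\{z:\iota\notin F(z)\}<\o_1^{\o+2}$ for each $\iota<\o_1$.
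\end{lem}
\dok
We use induction on $\g$. The ordinals below $\o_1^{\o+2}$ are closed under countable sums, so only the case $\cf\g=\o_1$ needs an argument.
Cut $\g$ into consecutive bounded intervals $L_t$, $t<\o_1$. Each has type $<\g$ and so carries a function $F_t$ as required.
Let $X_{t,m}$, $m<\o$, be a Milner--Rado partition of $L_t$, and write $t$ as an increasing union of finite sets $a_{t,m}$.
Put $F(z)=F_t(z)\cup a_{t,m}$ for $z\in X_{t,m}$.

Fix $\iota$. The intervals $L_t$ with $t\leq\iota$ together contribute type $<\o_1^{\o+2}$ to $\{z:\iota\notin F(z)\}$.
For $t>\iota$ the contribution of $L_t$ is covered by finitely many sets $X_{t,m}$, so it has type $<\o_1^\o$. These contributions add up to at most $\o_1^{\o+1}$.
\kdok
\noindent
{\bf Proof of Theorem \ref{TC}.}
(a) The leading term $\a_0$ of $\a$ is at least $\o_1^{\o+2}$. Take $F$ from Lemma \ref{Lreg} for $\a_0$.
The functions $z\mapsto X\cap F(z)$, for $X\subset\o_1$, are almost different and take values in a set of size $\o_1$. Apply Corollary \ref{Ccol}(a).

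(b) Let $V$ satisfy GCH, let $\k=\aleph_{\o_1}$, and let $G$ be generic for the Cohen forcing $\Fn(\k,2)$. In $V[G]$ we have $\fc=\k$, and $2^{\o_1}>\k$ by K\"onig's theorem.
So it is enough to show that $\P(\a)$ has no antichain of size $\k^+$ when $\a<\o_1^{\o+2}$.

The indecomposable terms of $\a$ have the form $\o_1^lY$, $\o_1^\o Y$ or $\o_1^{\o+1}Y$, with $l$ finite and $Y$ countable. Consider $\s$-ideals of the forms
$$\{A:\tp(A\cap L)<\o_1^j\}\quad\mbox{and}\quad\{A:\tp(A\cap L_x)<\o_1^j\mbox{ for almost all }x<\o_1\},$$
where $j\leq l<\o$, the sets $L$ and $L_x$ are intervals of type $\o_1^l$, and ``almost all'' allows countably many exceptions.
By Lemma \ref{Lint}(b), Lemma \ref{Lcell} and the proof of Lemma \ref{Lact}(b), there are countably many such ideals $\I_m$, $m<\o$, defined in $V$,
with this property: if $A\in\P(\a)$ and $B\subset A$ belong to the same ideals $\I_m$, then $B\in\P(\a)$.

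Each member of $\I_m$ in $V[G]$ is covered by a member of $\I_m\cap V$. Indeed, if the set of points which some extension of $r$ forces into $\dot A$ is not in $\I_m$,
then some extension of $r$ forces $\dot A\notin\I_m$. This follows by induction on $l$ from two facts. First, for $j\geq1$ a subset of $\o_1^{l+1}$ has type $\geq\o_1^j$ iff it has
type $\geq\o_1^j$ in one block of length $\o_1^l$, or type $\geq\o_1^{j-1}$ in uncountably many. Second, by the ccc, for any conditions $r_t\leq r$, $t<\o_1$,
some extension of $r$ forces that $r_t\in G$ for uncountably many $t$.

An {\it $m$-spread} is a family $\la r_x:x\in D\ra\in V$ of conditions such that $D\notin\I_m$ and $\{x:i\in\dom r_x\}\in\I_m$ for each $i<\k$.
Its {\it value} is $\{x\in D:r_x\in G\}$. By density and the covering just proved, the value is not in $\I_m$.

Conversely, each $A\notin\I_m$ contains the value of an $m$-spread. For suppose $r\Vdash\dot A\notin\I_m$. There is $D_0\notin\I_m$ with conditions $r_x\supset r$, $x\in D_0$,
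all of the same size and forcing $x\in\dot A$. Take a maximal $r'\supset r$ such that $D=\{x\in D_0:r'\subset r_x\}\notin\I_m$.
Then $\la r_x\setminus r':x\in D\ra$ is an $m$-spread, and $r'$ forces its value into $\dot A$.

Suppose that $V[G]$ contains an antichain of size $\k^+$. We may assume that $M=\{m:A\notin\I_m\}$ is the same for all its members $A$.
For each $A$ choose a sequence of $m$-spreads, $m\in M$, with values inside $A$. Say that two sequences {\it match} iff for each $m$ their spreads have the same domain
and are pointwise compatible. In that case the pointwise unions are again spreads, so the intersection of the corresponding members of the antichain lies in $\P(\a)$.
Hence no two of the chosen sequences match, and in particular they are distinct.

Each sequence belongs to $V[G\res S]$ for some countable $S\in V$, and there are $\k$ such sets $S$. So $\k^+$ of the sequences belong to one model $V'=V[G\res S]$.
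The remaining forcing has size $\k$, so some $\k^+$ of them form a set in $V'$. In $V'$ we have $2^{\o_1}=\o_2$, and each sequence mentions at most $\o_1$ coordinates.
By the $\Delta$-system lemma we find $\o_3$ sequences whose sets of coordinates form a $\Delta$-system. Two of them have the same domains and the same restrictions to the root.
These two match. A contradiction.
\kdok
\begin{ex}\rm
In ZFC, $\P(\o_1^{\o+2})$ is forcing equivalent to $\Col(\o,2^{\o_1})$, and $\P(\o_1^{\o+\o})$ to $\Col(\o_1,2^{\o_1})$.
On the other hand, the equivalence of $\P(\o_1^{\o+1})$ and $\Col(\o_1,2^{\o_1})$ follows from CH and is independent of ZFC.
\end{ex}

\end{document}
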